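\documentclass[conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\isdef}{\mathrel{:=}}
\newcommand{\nada}{\varnothing}
\newcommand{\conv}[1]{\breve{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\sat}{\Vdash}
\newcommand{\ent}{\vDash}
\newcommand{\Voc}{\mathsf{Voc}}
\newcommand{\Clos}{\mathsf{Clos}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\muMLtwo}{\mathcal{L}_{\mu}^2}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbQ}{\mathbb{Q}}

\title{A short proof of interpolation for the\\ two-way modal $\mu$-calculus}
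\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The two-way modal $\mu$-calculus combines fixpoint operators with forward and
backward modalities. Kloibhofer and Venema proved that it has Craig
interpolation, for propositions and actions, by means of cyclic proofs, trace
atoms and a Safra-style determinization.

We give a direct proof that needs none of these tools and assumes no
interpolation or normal form theorem for the one-way calculus. The truth of a
formula is certified by ordinal ranks, and our interpolant guesses how the
ranks at adjacent states compare. On a tree, such guesses can always be
realised by rational numbers. What remains is to exclude infinite descent
along branches, and a single list suffices for that.

The interpolant depends only on the antecedent and the shared vocabulary, so
we obtain uniform interpolation as well. Beth definability follows.
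\end{abstract}

\section{Introduction}\label{sec.intro}

\paragraph{The two-way $\mu$-calculus}
Kozen's modal $\mu$-calculus~\cite{Kozen} adds least and greatest fixpoints to
modal logic. In its two-way version $\muMLtwo$, every action $a$ has a
converse $\conv{a}$, which traverses the $a$-edges of a model backwards.
Vardi~\cite{Vardi} showed that satisfiability remains decidable in exponential
time, although the finite model property is lost. The characteristic
difficulty of $\muMLtwo$ is that, even on a tree, the evaluation of a formula
may leave a node and come back to it.

\paragraph{Craig interpolation and Beth definability}
An \emph{interpolant} for a local consequence $\phi \ent \psi$ is a formula
$\theta$ with $\phi \ent \theta \ent \psi$ that uses only propositions and
actions common to $\phi$ and $\psi$. A logic has \emph{Craig interpolation} if
interpolants always exist, and \emph{uniform interpolation} if $\theta$ can be
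chosen to depend only on $\phi$ and the common vocabulary. \emph{Beth
definability} says that a proposition whose truth value is determined by a
formula can be defined explicitly. The following is the main result of
Kloibhofer \& Venema~\cite{KV}.

\begin{theorem}\label{thm.main}
Craig interpolation, with respect to both propositions and actions, and Beth
definability hold for $\muMLtwo$.
\end{theorem}

Their proof passes through three calculi. The first is a non-wellfounded
system with analytic cut, in which the \emph{trace atoms} of Rooduijn \&
Venema~\cite{RV} describe evaluations that return to a node. A Safra
construction for parity automata with $\varepsilon$-transitions turns it into
an annotated cyclic system. Maehara's method is then applied to a split
version of the latter.

\smallskip
\textbf{Our goal} is a short proof of Theorem~\ref{thm.main} that starts from
the game semantics. Apart from basic facts about that semantics, the only
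result we import is the positional determinacy of parity games, which is also
used in~\cite{KV}. The proof yields uniform interpolation, which is raised as
a question there. It does not yield a proof calculus.

\paragraph{Our approach}
A model of $\phi$ can be labelled with finitely many ordinals per state, in
such a way that inequalities between the labels of adjacent states certify the
truth of $\phi$. A formula cannot store ordinals, but it can store their
relative order. Three observations show that this is enough.
\begin{enumerate}
\item Comparisons prescribed edge by edge on a tree can be realised in $\bbQ$,
by choosing values from the root onwards.
\item A lost infinite match of the evaluation game then produces a descending
sequence of rationals. Each node carries finitely many values, so the match
visits each node finitely often and escapes along a branch. Returning
evaluations thus need no bookkeeping (Section~\ref{sec.labels}).
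\item Since the values are linearly ordered, a descent along a branch can be
searched for greedily, by rounding down. This search is already deterministic
(Section~\ref{sec.descents}).
\end{enumerate}
In Section~\ref{sec.interpolation} we write down the interpolant as a finite
system of equations and verify the two implications.

\paragraph{Related work}
The ordinals are a version of the signatures of Streett \& Emerson~\cite{SE}
and of Klarlund's progress measures~\cite{Klarlund}. For $\muMLtwo$, Afshari
et al.~\cite{AELMV} use ordinal variables and order constraints in sequent
calculi; see also~\cite{Thesis} on annotated cyclic proofs. Abstracting values
to their order type and realising them in a dense order is a standard
technique for constraint logics and register automata~\cite{DD,EFK,DQ}. In
particular, Exibard, Filiot \& Khalimov~\cite{EFK} relate two-way and one-way
decreasing chains in constraint sequences. Our list is a kind of appearance
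record~\cite{GH}, with priorities read off in the manner of
Piterman~\cite{Piterman}.

The plan of erasing private symbols from a nondeterministic description of
$\phi$ is that of D'Agostino \& Hollenberg~\cite{DH}. They proved uniform
interpolation for the one-way calculus from the normal form of Janin \&
Walukiewicz~\cite{JW}, which rests on determinization. French~\cite{French}
and Benedikt et al.~\cite{BCV,BBV} transfer results of this kind to,
respectively, bisimulation quantifiers with converse and relatives of guarded
fixpoint logic. As suggested in~\cite{KV}, such a transfer may also give
interpolation for $\muMLtwo$; it would rely on the whole one-way theory. For
two-way modal logic without fixpoints, uniform interpolation is proved by
Sano~\cite{Sano}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Two-way modal $\mu$-calculus}

\paragraph{Syntax}
We use the setting of~\cite{KV}. Actions come in pairs $a \neq \conv{a}$, with
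$\conv{\conv{a}} = a$. Formulas are built from $\bot$, $\top$, \emph{literals}
$p, \overline{p}$ and variables $x$ by means of $\lor$, $\land$, $\dia{a}$,
$[a]$, $\mu x$ and $\nu x$. Outside equation systems, formulas have no free
variables. The negation $\overline{\phi}$ is defined by duality. The
\emph{vocabulary} $\Voc(\phi)$ consists of the propositions and actions in
$\phi$, together with the converses of these actions.

The \emph{successors} of a Boolean or modal formula are its direct
subformulas. The only successor of $\eta x.\alpha$, for
$\eta \in \{\mu,\nu\}$, is its \emph{unfolding} $\alpha[\eta x.\alpha/x]$.
Closing $\{\phi\}$ under successors gives the finite set $\Clos(\phi)$. A
\emph{trace} is a sequence of formulas in which each is followed by one of its
successors.

We say that an item \emph{recurs} in a sequence if it occurs infinitely often.
On an infinite trace, exactly one recurring formula is a subformula of all
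recurring formulas. It has the form $\eta x.\alpha$, and the trace is then
called an \emph{$\eta$-trace}. Writing $|\alpha|$ for the length of $\alpha$,
define its \emph{priority} by
\[
\Omega(\alpha) \isdef
\begin{cases}
2|\alpha|+1 & \text{if $\alpha$ has the form $\mu x.\beta$,}\\
2|\alpha| & \text{otherwise.}
\end{cases}
\]
An infinite trace is then a $\nu$-trace iff its \emph{least} recurring
priority is even. All our parity conditions are read in this way.

\paragraph{Semantics}
A \emph{model} $\bbS$ consists of a set of states, a valuation, and relations
$R_a$ such that $R_{\conv{a}}$ is the converse of $R_a$. The \emph{evaluation
game} is played by $\exists$ and $\forall$ on pairs $(\alpha,s)$ of a formula
and a state.
\begin{itemize}
\item If $\alpha$ is $\bot$, $\top$ or a literal, the match ends, and
$\exists$ wins iff $\alpha$ is true at $s$.
\item At a disjunction $\exists$ picks a disjunct, at a conjunction $\forall$
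picks a conjunct, and a fixpoint formula is unfolded. The state does not
change.
\item At $(\dia{a}\beta,s)$ player $\exists$, and at $([a]\beta,s)$ player
$\forall$, moves to some $(\beta,t)$ with $sR_at$, and loses if there is none.
\end{itemize}
An infinite match is won by $\exists$ iff its formulas form a $\nu$-trace. We
write $\bbS,s \sat \alpha$ if $\exists$ has a winning strategy from
$(\alpha,s)$, and $\phi \ent \psi$ if $\bbS,s \sat \phi$ always implies
$\bbS,s \sat \psi$.

We use two textbook facts~\cite{GTW,DGL}. The first is \emph{positional
determinacy}~\cite{EJ}: in a parity game with finitely many priorities,
$\exists$ has a single positional strategy that wins from all her winning
positions. The second is \emph{bisimulation invariance}: if a relation between
two models links only states that agree on the propositions in $\Voc(\psi)$,
and satisfies the back and forth conditions for the actions in $\Voc(\psi)$,
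then linked states agree on $\psi$.

\subsection{Equation systems}

An \emph{equation system} is a finite set $Z$ of variables, where each
$z \in Z$ has a natural number as its priority and a fixpoint-free
\emph{right-hand side} $\delta(z)$ with variables in $Z$. Its game on a model
is played like the evaluation game, with a forced move from $(z,s)$ to
$(\delta(z),s)$. An infinite match is won by $\exists$ iff the least priority
of a recurring variable is even. As is well known~\cite{AN}, such systems are
just a notation for formulas. The Appendix recalls the proof.

\begin{lemma}\label{lem.equations}
For each variable $z$ of an equation system there is a formula $z^*$, in the
vocabulary of the right-hand sides, such that $\bbS,s \sat z^*$ iff $(z,s)$ is
winning for $\exists$ in the game of the system on $\bbS$.
\end{lemma}

\section{Labelled models}\label{sec.labels}

From now on we fix a formula $\phi$. Put $C \isdef \Clos(\phi)$, and let $K$
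be the set of odd priorities of formulas in $C$.

\subsection{Labels}

Let $D$ be a linear order. We consider pairs $\ell = (\Gamma,r)$ with
$\Gamma \subseteq C$ and $r \colon \Gamma \times K \to D$. Informally, the
formulas in $\Gamma$ are claimed to be true, and $r(\alpha,k)$ is a budget for
seeing priority $k$ before any smaller priority. Given $\alpha \in \Gamma$ and
a second pair $\ell' = (\Gamma',r')$, we write
$(\alpha,\ell) \rhd (\beta,\ell')$ if $\beta \in \Gamma'$ and
\[
r(\alpha,k) \geq r'(\beta,k)
\quad\text{for all $k \in K$ with $k \leq \Omega(\alpha)$,}
\]
where the inequality must be strict if $k = \Omega(\alpha)$.

\begin{definition}[Label]
A pair $\ell = (\Gamma,r)$ as above is a \emph{label over $D$} if
\begin{enumerate}
\item $\Gamma$ contains neither $\bot$ nor a pair $p,\overline{p}$;
\item each disjunction $\alpha \in \Gamma$ has a successor $\beta$ with
$(\alpha,\ell) \rhd (\beta,\ell)$;
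\item each conjunction or fixpoint formula $\alpha \in \Gamma$ satisfies
$(\alpha,\ell) \rhd (\beta,\ell)$ for all its successors $\beta$.
\end{enumerate}
Its set of \emph{values} $X(\ell)$ is the range of $r$. This set has at most
$N \isdef |C|\cdot|K|$ elements.
\end{definition}

For labels $\ell = (\Gamma,r)$ and $\ell' = (\Gamma',r')$ we write
$\ell \xrightarrow{a} \ell'$ if
\begin{align*}
([a]\alpha,\ell) &\rhd (\alpha,\ell')
  &&\text{for all } [a]\alpha \in \Gamma, \text{ and}\\
([\conv{a}]\alpha,\ell') &\rhd (\alpha,\ell)
  &&\text{for all } [\conv{a}]\alpha \in \Gamma'.
\end{align*}
By the symmetry of this definition,
\begin{equation}\label{eq.sym}
\ell \xrightarrow{a} \ell' \quad\text{iff}\quad
\ell' \xrightarrow{\conv{a}} \ell .
\end{equation}
For $\dia{a}\alpha \in \Gamma$ we write $\ell \xrightarrow{a,\alpha} \ell'$ if
both $\ell \xrightarrow{a} \ell'$ and
$(\dia{a}\alpha,\ell) \rhd (\alpha,\ell')$.

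\begin{definition}[Labelling]
A \emph{labelling} of a model over $D$ gives each state $s$ a label
$\ell_s = (\Gamma_s,r_s)$ over $D$, such that
\begin{enumerate}
\item[(L1)] the literals in $\Gamma_s$ are true at $s$;
\item[(L2)] if $sR_at$, then $\ell_s \xrightarrow{a} \ell_t$;
\item[(L3)] if $\dia{a}\alpha \in \Gamma_s$, then
$\ell_s \xrightarrow{a,\alpha} \ell_t$ for some $t$ with $sR_at$.
\end{enumerate}
\end{definition}

Call a move from $(\alpha,s)$ to $(\beta,t)$ \emph{safe} if
$(\alpha,\ell_s) \rhd (\beta,\ell_t)$. Taken together, the two definitions say
exactly the following about each position $(\alpha,s)$ with
$\alpha \in \Gamma_s$. If $\alpha$ is a constant or a literal, it is true at
$s$. If $\exists$ is to move, she has a safe move. In all other cases every
move is safe.

\subsection{Soundness and completeness}

\begin{lemma}[Completeness]\label{lem.complete}
Every model $\bbS$ has a labelling over an ordinal in which
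$\Gamma_s = \{\alpha \in C \mid \bbS,s \sat \alpha\}$ for all $s$.
\end{lemma}
\begin{proof}
Let $W$ be the set of positions $(\alpha,s)$ with $\alpha \in C$ that are
winning for $\exists$, and let $f$ be a positional strategy winning from all
of them. Matches that start in $W$ and follow $f$ stay in $W$. For $k \in K$
and $v,v' \in W$, put $v \succ_k v'$ if there is a partial match
$v = v_0, \ldots, v_n = v'$ following $f$, with $n \geq 1$, such that the
least priority among $v_0,\ldots,v_{n-1}$ is $k$. An infinite $\succ_k$-chain
would give a match that follows $f$ and is lost by $\exists$. So we can define
ordinals
\[
\rk_k(v) \isdef \sup\{\rk_k(v')+1 \mid v \succ_k v'\},
\]
and we put $r_s(\alpha,k) \isdef \rk_k(\alpha,s)$.

It suffices to show that every move from $v \in W$ to $v'$ that is consistent
with $f$ is safe. If the priority of $v$ is at least $k$, then
$v' \succ_k v''$ implies $v \succ_k v''$, so $\rk_k(v) \geq \rk_k(v')$. If it
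equals $k$, then $v \succ_k v'$, so the inequality is strict.
\end{proof}

We need a converse for orders that are not well-founded, but only on trees. A
\emph{tree model} is based on a rooted, possibly infinitely branching tree in
which every node other than the root is an \emph{$a$-child} of its parent for
one action $a$. Here $uR_av$ holds iff $v$ is an $a$-child of $u$ or $u$ is an
$\conv{a}$-child of $v$.

\begin{definition}[Descent]
A \emph{descent} in a sequence $X_0,X_1,\ldots$ of subsets of $D$ is an
infinite sequence $x_n \geq x_{n+1} \geq \cdots$ with $x_i \in X_i$ that is
not eventually constant. It may start at any index $n$.
\end{definition}

\begin{lemma}[Soundness]\label{lem.sound}
Let $\bbT$ be a tree model with a labelling over any linear order. Suppose
that there is no infinite branch $v_0v_1\cdots$ such that
$X(\ell_{v_0}), X(\ell_{v_1}), \ldots$ has a descent. Then
$\bbT,u \sat \alpha$ whenever $\alpha \in \Gamma_u$.
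\end{lemma}
\begin{proof}
Let $\exists$ play safe moves from $(\alpha,u)$. Then all moves are safe, and
she wins every finite match. Suppose that she loses an infinite match
$(\alpha_n,u_n)_{n<\omega}$, with least recurring priority $k \in K$. After
dropping an initial segment, all priorities are at least $k$. By safety, the
sequence $x_n \isdef r_{u_n}(\alpha_n,k)$ never increases and decreases
infinitely often. Hence it takes each value finitely often. As each node has
finitely many values, \emph{each node is visited finitely often}.

Let $w_0$ be a visited node of least depth. Given $w_i$, let $n_i$ be the time
of the last visit to $w_i$, and put $w_{i+1} \isdef u_{n_i+1}$. Then
$n_0 < n_1 < \cdots$, so the $w_i$ are distinct. Consecutive ones are
adjacent, and $w_1$ is not the parent of $w_0$. Therefore each $w_{i+1}$ is a
child of $w_i$, and $x_{n_0} \geq x_{n_1} \geq \cdots$ is a descent along the
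branch through these nodes. This is a contradiction.
\end{proof}

\begin{remark}
The formula $\xi = \mu x.\dia{a}[\conv{a}]x$ is unsatisfiable, because
$\forall$ can always step back. Loops of this kind are what the trace atoms
of~\cite{RV,KV} detect. Here they are excluded by the transitivity of the
order: with $k = \Omega(\xi)$, a labelling with $\xi \in \Gamma_s$ would give,
for some $t$,
\[
r_s(\xi,k) > r_s(\dia{a}[\conv{a}]\xi,k) \geq r_t([\conv{a}]\xi,k)
\geq r_s(\xi,k).
\]
\end{remark}

\section{Detecting descents}\label{sec.descents}

We now express the hypothesis of Lemma~\ref{lem.sound} as a parity condition.
A \emph{record} of a finite set $X \subseteq D$ is a list of all its elements,
without repetition and in any order. For finite $Y \subseteq D$, let
$\lfloor x \rfloor_Y$ be the greatest $y \in Y$ with $y \leq x$, if there is
one.

\begin{definition}[Update]\label{def.update}
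Given a record $\rho = (e_1,\ldots,e_n)$ and a finite set $Y \subseteq D$, we
obtain a record $\rho \cdot Y$ of $Y$ in three steps.
\begin{enumerate}
\item \underline{Round:} Replace each entry $e$ by $\lfloor e \rfloor_Y$.
\item \underline{Delete:} Remove each entry that is now undefined or equal to
an earlier entry.
\item \underline{Fill:} Append the missing elements of $Y$ in increasing
order.
\end{enumerate}
Let $j$ be least with $e_j \notin Y$, and let $j = n+1$ if there is no such
index. The \emph{priority} of the update is $2j+1$ if $j \leq n$ and the
$j$-th entry is not deleted, and it is $2j$ otherwise.
\end{definition}

Note that the first $j-1$ entries keep their values and their places.

\begin{lemma}\label{lem.records}
Let $X_0,X_1,\ldots$ be subsets of $D$ of size at most $N$, let $\rho_0$ be a
record of $X_0$, and let $\rho_{i+1} \isdef \rho_i \cdot X_{i+1}$. The least
recurring priority of these updates is even iff $X_0,X_1,\ldots$ has no
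descent.
\end{lemma}
\begin{proof}
Let the least recurring priority be $2j$ or $2j+1$. After dropping an initial
segment, no smaller priority occurs. All records then begin with the same
$j-1$ entries. Let $P$ be the set of these entries.

If the priority is $2j+1$, then the $j$-th entry always exists, is never
deleted, and is lowered infinitely often. Its values form a descent.

Now let the priority be $2j$, and suppose that $(x_i)$ is a descent. Each
element of $P$ is either strictly below all $x_i$, or strictly above almost
all of them. So we may fix $n$ such that $P$ meets none of the intervals
$[x_i,x_n]$ with $i \geq n$. Put
\[
y_n \isdef x_n, \qquad y_{i+1} \isdef \lfloor y_i \rfloor_{X_{i+1}}.
\]
By induction, $y_i$ is defined and $x_i \leq y_i \leq x_n$: for the step, note
that $x_{i+1} \in X_{i+1}$ and $x_{i+1} \leq x_i \leq y_i$. Thus
$y_i \notin P$, and the place $\pi_i$ of $y_i$ in $\rho_i$ is at least $j$.

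The place $\pi_{i+1}$ is at most the number of entries, among the first
$\pi_i$ of $\rho_i$, that are not deleted in the update. Hence
$\pi_{i+1} \leq \pi_i$. Since $\rho_i$ has at least $j$ entries, an update of
priority $2j$ deletes the $j$-th one, and then $\pi_{i+1} < \pi_i$. This
happens infinitely often, which is impossible.
\end{proof}

\section{Interpolation}\label{sec.interpolation}

\begin{theorem}[Uniform interpolation]\label{thm.uniform}
Let $\phi$ be a formula of $\muMLtwo$ and let $\Sigma \subseteq \Voc(\phi)$ be
closed under converse. There is a formula $\theta$ with
$\Voc(\theta) \subseteq \Sigma$ and $\phi \ent \theta$, such that
$\theta \ent \psi$ whenever $\phi \ent \psi$ and
$\Voc(\phi) \cap \Voc(\psi) \subseteq \Sigma$.
\end{theorem}
\begin{proof}
Take $\theta$ from Definition~\ref{def.interpolant} and apply
Lemmas~\ref{lem.left} and~\ref{lem.right} below.
\end{proof}

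Craig interpolation is the case $\Sigma = \Voc(\phi) \cap \Voc(\psi)$. The
usual argument gives the rest of Theorem~\ref{thm.main}.

\begin{corollary}[Beth definability]
Let $\phi(q)$ result from $\phi(p)$ by replacing $p$ with a fresh proposition
$q$. If $\phi(p) \land \phi(q) \ent p \leftrightarrow q$, then
$\phi(p) \ent p \leftrightarrow \chi$ for some $\chi$ with
$\Voc(\chi) \subseteq \Voc(\phi(p)) \setminus \{p\}$.
\end{corollary}
\begin{proof}
Let $\chi$ be an interpolant for
$\phi(p) \land p \ent \overline{\phi(q)} \lor q$. It contains neither $p$ nor
$q$. We have $\phi(p) \land p \ent \chi$, and renaming $q$ to $p$ in the other
implication gives $\phi(p) \land \chi \ent p$.
\end{proof}

\subsection{The interpolant}

A \emph{scale} is a non-empty dense linear order without endpoints. A
\emph{configuration} over a scale $D$ is a triple $c = (\ell,\rho,k)$, where
$\ell$ is a label over $D$, $\rho$ is a record of $X(\ell)$, and
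$k \leq 2N+2$ is a natural number. For a label $\ell'$ over $D$ we put
\[
c \cdot \ell' \isdef (\ell',\ \rho \cdot X(\ell'),\ k'),
\]
where $k'$ is the priority of this update of $\rho$.

Two configurations, possibly over different scales, are \emph{isomorphic} if
one results from the other by an order-preserving renaming of its values.
There are finitely many isomorphism classes, and each has a member over
$\bbQ$. For each class and each $\Pi \in \{\Sigma,\nada\}$ we take one
variable, of priority $k$, and denote it by $z^\Pi_c$ for any member
$c = (\ell,\rho,k)$ of the class. The set $\Pi$ is the vocabulary that is
checked against the model. It becomes empty once we follow an action outside
$\Sigma$.

\begin{definition}[Interpolant]\label{def.interpolant}
Let $c$ be a configuration over $D$ with label $\ell = (\Gamma,r)$, and let
$\ell'$ range over the labels over $D$. Then $\delta(z^\Pi_c)$ is the
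conjunction of
\begin{enumerate}
\item[(a)] the literals in $\Gamma$ whose proposition is in $\Pi$;
\item[(b)] $[a] \bigvee \{ z^\Pi_{c\cdot\ell'} \mid
  \ell \xrightarrow{a} \ell' \}$, for each action $a \in \Pi$;
\item[(c)] $\dia{a} \bigvee \{ z^\Pi_{c\cdot\ell'} \mid
  \ell \xrightarrow{a,\alpha} \ell' \}$, for each $\dia{a}\alpha \in \Gamma$
  with $a \in \Pi$;
\item[(d)] $\bigvee \{ z^\nada_{c\cdot\ell'} \mid
  \ell \xrightarrow{a,\alpha} \ell' \}$, for each $\dia{a}\alpha \in \Gamma$
  with $a \notin \Pi$.
\end{enumerate}
We let $\theta$ be the disjunction of the formulas $(z^\Sigma_c)^*$ given by
Lemma~\ref{lem.equations}, for all $c$ whose set $\Gamma$ contains $\phi$.
\end{definition}

All these disjunctions are finite, since there are finitely many variables. As
usual, $\bigvee\nada = \bot$ and $\bigwedge\nada = \top$. Clearly
$\Voc(\theta) \subseteq \Sigma$.

We must check that $\delta(z^\Pi_c)$ does not depend on the member $c$ of the
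class. This is where density is used. Let $h$ rename $c$ into a configuration
$d$ over a scale $E$, and let $\ell'$ be a label over $D$. Since $E$ is dense
and has no endpoints, $h$ extends to an order embedding of the finite set
$X(\ell) \cup X(\ell')$ into $E$. Labels, arrows and updates are defined by
comparing values only. So $h(\ell')$ is a label, it is related to $h(\ell)$ by
the same arrows as $\ell'$ is to $\ell$, and $d \cdot h(\ell')$ is isomorphic
to $c \cdot \ell'$. Thus every disjunct obtained from $c$ is also obtained
from $d$. The converse holds by symmetry.

\subsection{The two implications}

\begin{lemma}\label{lem.left}
$\phi \ent \theta$.
\end{lemma}
\begin{proof}
Let $\bbS,s_0 \sat \phi$. Take the labelling $(\ell_s)$ of
Lemma~\ref{lem.complete}, over an ordinal $\kappa > 0$. We identify $\kappa$
with the subset $\kappa \times \{0\}$ of the lexicographically ordered scale
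$\kappa \times \bbQ$. Let $c_0$ be any configuration with label $\ell_{s_0}$.
As $\phi \in \Gamma_{s_0}$, it suffices to show that $\exists$ wins from
$(z^\Sigma_{c_0},s_0)$.

At each position $(z^\Pi_c,m)$ she remembers a configuration $c$ representing
the variable and a state $s$, such that $c$ has label $\ell_s$, and $s = m$
unless $\Pi = \nada$. If $\forall$ picks a literal, she wins by (L1). If he
picks a conjunct (b) and a state $t$, then $\ell_s \xrightarrow{a} \ell_t$ by
(L2). If he picks a conjunct (c) or (d), she takes $t$ from (L3), and in case
(c) she moves to $t$. In the last three cases she then chooses the disjunct
given by $c \cdot \ell_t$, and remembers $c \cdot \ell_t$ and $t$.

In an infinite match, the priorities after the first are those of the updates
of a record along a sequence of subsets of $\kappa$. Such a sequence has no
descent, so she wins by Lemma~\ref{lem.records}.
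\end{proof}

\begin{lemma}\label{lem.right}
If $\phi \ent \psi$ and $\Voc(\phi) \cap \Voc(\psi) \subseteq \Sigma$, then
$\theta \ent \psi$.
\end{lemma}
\begin{proof}
Let $\bbM,m_0 \sat \theta$. Then $\exists$ has a positional winning strategy
$g$ from some position $(z^\Sigma_{c_0},m_0)$, where $c_0$ is a configuration
over $\bbQ$ whose label contains $\phi$. We turn $g$ into a model of $\phi$
that $\psi$ cannot distinguish from $\bbM,m_0$.

\smallskip
\emph{Step 1: a tree.}
Each node $u$ will carry a triple $(c_u,\Pi_u,m_u)$, where $c_u$ is a
configuration over $\bbQ$, with label $\ell_u = (\Gamma_u,r_u)$, and $g$ wins
from $(z^{\Pi_u}_{c_u},m_u)$. The root $u_0$ carries $(c_0,\Sigma,m_0)$.

Given $u$, write out $\delta(z^{\Pi_u}_{c_u})$ using the representative $c_u$.
We create one child for each of the following choices of $\forall$: the
conjunct (b) for an action $a \in \Pi_u$ together with an $R_a$-successor of
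$m_u$, or the conjunct (c) or (d) for a formula $\dia{a}\alpha \in \Gamma_u$.
Being winning, $g$ answers this choice and leads to a position
$(z^{\Pi'}_{c_u\cdot\ell'},m')$, where $\ell'$ is a label over $\bbQ$ that
satisfies the condition in the chosen conjunct. We fix such an $\ell'$ and
give $u$ an $a$-child carrying $(c_u\cdot\ell',\Pi',m')$.

Make $p$ true at $u$ if $p \in \Gamma_u$ and false if
$\overline{p} \in \Gamma_u$; otherwise give it the value that it has at $m_u$.
This defines a tree model $\bbT$, whose edges use only actions in
$\Voc(\phi)$.

\smallskip
\emph{Step 2: the root satisfies $\phi$.}
The labels $\ell_u$ form a labelling of $\bbT$. Condition (L1) holds by the
choice of the valuation. Every $a$-child $v$ of $u$ satisfies
$\ell_u \xrightarrow{a} \ell_v$, which with~\eqref{eq.sym} gives (L2). The
children created for (c) and (d) give (L3). An infinite branch describes a
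match that follows $g$, so the least recurring priority of the updates along
it is even. By Lemma~\ref{lem.records} it carries no descent. Hence
$\bbT,u_0 \sat \phi$ by Lemma~\ref{lem.sound}.

\smallskip
\emph{Step 3: a bisimulation.}
Let $U$ be the set of nodes reached from the root by passing only to
$a$-children with $a \in \Sigma$. Note that $\Pi_u = \Sigma$ for $u \in U$.
Let $M$ be the set of states of $\bbM$, taken disjoint from $\bbT$, and define
$h \colon U \cup M \to M$ by $h(u) \isdef m_u$ on $U$ and $h(m) \isdef m$ on
$M$. Let $\bbT'$ be the disjoint union of $\bbT$ and $\bbM$, except that each
action $b \notin \Voc(\phi)$ is interpreted as
\[
\{ (v,w) \in (U \cup M)^2 \mid h(v) R_b h(w) \text{ in } \bbM \}.
\]
This respects converses. It does not affect the evaluation game from
$(\phi,u_0)$, so $\bbT',u_0 \sat \phi$, and therefore $\bbT',u_0 \sat \psi$.

It remains to show that the graph of $h$ is a bisimulation for $\Voc(\psi)$,
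for then $\bbM,m_0 \sat \psi$. Every symbol of $\psi$ lies in $\Sigma$ or
outside $\Voc(\phi)$. For actions outside $\Voc(\phi)$, the back and forth
conditions hold by definition, as $h$ is onto. The other conditions are
trivial on $M$, so let $u \in U$.
\begin{itemize}
\item \emph{Propositions.} Let $p \in \Voc(\psi)$. If $p$ or $\overline{p}$ is
in $\Gamma_u$, then $p \in \Sigma$. This literal is then a conjunct (a), and
so it is true at $m_u$ as well as at $u$. Otherwise $u$ and $m_u$ agree on $p$
by definition.
\item \emph{Forth.} Let $a \in \Sigma$ and $uR_av$. Then $v \in U$, and the
edge between $u$ and $v$ was created for a conjunct (b) or (c). If $v$ is an
$a$-child of $u$, this gives $m_uR_am_v$. If $u$ is an $\conv{a}$-child of
$v$, it gives $m_vR_{\conv{a}}m_u$, which is equivalent.
\item \emph{Back.} Let $a \in \Sigma$ and $m_uR_am'$. The conjunct (b) gave
$u$ an $a$-child $v \in U$ with $m_v = m'$. \qedhere
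\end{itemize}
\end{proof}

\section{Conclusions and Questions}\label{sec.conclusion}

We have derived uniform interpolation for $\muMLtwo$, and with it the theorem
of Kloibhofer and Venema, from ordinal ranks and the density of $\bbQ$. Some
questions remain.
\begin{enumerate}
\item The system of Definition~\ref{def.interpolant} has
$2^{O(|C| + N\log N)}$ variables. How much smaller can it be if one only asks
for a Craig interpolant?
\item Our interpolant may alternate fixpoints even if $\phi$ does not. Can the
method be adapted to give Craig interpolants within the alternation-free
fragment?
\item The tree in Lemma~\ref{lem.right} is in general infinite. The question
from~\cite{KV} whether interpolation holds over finite models is therefore
untouched.
\item Can labels and records serve as the annotations of a simpler cyclic
calculus for $\muMLtwo$?
\end{enumerate}

\appendix[From equation systems to formulas]

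\begin{proof}[Proof of Lemma~\ref{lem.equations}]
We use the standard elimination of variables~\cite{AN}. List $Z$ as
$z_1,\ldots,z_n$ in order of non-decreasing priority. Let $\eta_i$ be $\nu$ if
the priority of $z_i$ is even, and $\mu$ otherwise. For fixpoint-free $\gamma$
with variables in $Z$, define
\[
\gamma^{(n)} \isdef \gamma, \qquad
\gamma^{(i-1)} \isdef \gamma^{(i)}[\,\eta_i z_i.\delta(z_i)^{(i)} / z_i\,],
\]
and put $\gamma^* \isdef \gamma^{(0)}$. The free variables of $\gamma^{(i)}$
are among $z_1,\ldots,z_i$ and its bound variables are among
$z_{i+1},\ldots,z_n$, so no variable is captured. For $h > i$,
\begin{equation}\label{eq.unfold}
z_h^{(i)} \text{ is an $\eta_h$-formula with unfolding } \delta(z_h)^{(i)}.
\end{equation}
This holds by definition for $i = h-1$, and later substitutions commute with
unfolding.

By~\eqref{eq.unfold} for $i = 0$, the map $(\gamma,s) \mapsto (\gamma^*,s)$
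sends the moves at each position of the game of the system onto the moves at
its image in the evaluation game. It also preserves the player to move and the
winner at final positions. So strategies transfer in both directions, provided
that the map preserves the winner of infinite matches.

In an infinite match, let $z_i$ be the recurring variable of least index, so
that $\exists$ wins iff $\eta_i = \nu$. From some point on, no variable of
smaller index is visited. For every $\gamma$ visited after this point, $z_i$
is free in $\gamma^{(i)}$. This follows by backward induction from the next
visit to $z_i$, using~\eqref{eq.unfold}, because passing to a successor
creates no free variables. Hence the recurring formula $z_i^*$ is a subformula
of all these $\gamma^*$, and the formulas of the image match form an
$\eta_i$-trace.
\end{proof}

\end{document}
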